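# On Wide-Angle Matchings in Euclidean Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Call two points $p,q\in\mathbb R^d$ *$\alpha$-wide at $o$* if $\angle poq\ge\alpha$ or $o\in\{p,q\}$. Let $\alpha^*_d$ be the largest angle such that every even point set in $\mathbb R^d$ has a perfect matching whose pairs are all $\alpha^*_d$-wide at a common point. It is known that $\alpha^*_2=2\pi/3$. Pirahmad, Polyanskii and Vasilevskii raised the problem in higher dimensions and proved that $\alpha^*_d\ge\pi/2$. Writing $\theta_d:=\arccos(-1/d)$, we obtain the following results.

- We settle the problem in three dimensions: $\alpha^*_3=\theta_3\approx109.47^\circ$.
- In every dimension, any set of at least two points can be partitioned into pairs and odd cycles whose edges are $\theta_d$-wide at a common point. This angle is optimal. Whether the odd cycles can be avoided for even sets when $d\ge4$ remains open.
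- For a longest red–blue matching $\{r_ib_i\}$ in any dimension, there is a point $o$ with $|r_io|+|b_io|\le\sqrt2\,|r_ib_i|$ for all $i$. This solves the no-dimensional colorful Fingerhut problem.

## 1 Introduction

**Background.** Tverberg's theorem partitions a point set into parts whose convex hulls meet. If the parts must be pairs, their convex hulls are segments, and these rarely have a common point. One therefore replaces each segment by a fatter region.

Huemer et al. [8] and Bereg et al. [3] showed that every even planar set has a perfect matching whose diametral disks intersect. Soberón and Tang [15] initiated the study of such questions in $\mathbb R^d$. Pirahmad, Polyanskii and Vasilevskii [12] proved that every even set of distinct points in $\mathbb R^d$ has a perfect matching whose open diametral balls intersect.

A point lies in the diametral ball of $pq$ when it sees $pq$ at an angle of at least $\pi/2$. In the plane a much larger angle is possible. Fekete and Meijer [7], and independently Dumitrescu, Pach and Tóth [5], obtained the optimal value $2\pi/3$. Their proof rotates three balanced lines at mutual angles $\pi/3$ until they become concurrent. Opposite sectors then hold equally many points, which can be matched to each other.

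Aronov, de Berg, Gudmundsson and Horton [1] use the same configuration in spatial voting. The common point of the lines sees any competitor at a wide angle from half of the voters, and the Law of Sines turns this angle into a tight ratio of distances. In higher dimensions they use balanced coordinate hyperplanes instead, and the bounds are no longer tight. Balanced hyperplanes are even less helpful for matchings: for $d\ge3$, the opposite orthants that they define need not hold equally many points.

**Wide-angle matchings: definition and main question.** Let $0<\alpha<\pi$. A pair $pq$ is *$\alpha$-wide at $o$* if
$$\langle p-o,\,q-o\rangle\ \le\ \cos\alpha\cdot|po|\cdot|qo|. \tag{1}$$
The points $o$ satisfying (1) form the *$\alpha$-lens* of $pq$. A matching is *$\alpha$-wide* if all of its pairs are $\alpha$-wide at one point, that is, if its lenses intersect. We wish to determine
$$\alpha^*_d:=\sup\{\alpha:\ \text{every even multiset in }\mathbb R^d\text{ has an }\alpha\text{-wide perfect matching}\}.$$
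The higher-dimensional lens problem is raised in [12, Section 9.2]; see also [2]. For $d\ge3$ the best lower bound we know of is $\pi/2$. The theorem of [12] gives a strictly obtuse angle for each set of distinct points, but no margin that holds for all sets.

**Results.** Section 2 shows that $\alpha^*_d\le\theta_d$ for all $d\ge2$, and that equality holds for $d=3$. It also shows that, in every dimension, $\theta_d$ is the exact answer if odd cycles are allowed in addition to pairs. As a consequence, for any $\varepsilon>0$, an angle of $\theta_d-\varepsilon$ can be achieved by a matching that misses only a bounded number of points.

The proof has two ingredients, which loosely resemble steps of the planar argument in [1, Section 2].

- The first is a center chosen by a continuity argument so that no side has a surplus of points. We measure the surplus by the points that a best fractional matching leaves uncovered, and we let these points pull the center towards them.
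- The second is a direction that rotates continuously and comes back reversed, which forces a coincidence. We use this to join two odd cycles in $\mathbb R^3$. The curves in that step are borrowed from Dol'nikov's theorem [4] that any two odd cycles of a diameter graph in $\mathbb R^3$ share a vertex.

Section 3 considers ellipsoids in place of lenses. Fingerhut [6] conjectured that the ellipses $|ao|+|bo|\le(2/\sqrt3)|ab|$ defined by the edges $ab$ of a longest planar matching intersect. This was proved by Barabanshchikova and Polyanskii [2]. Pérez-Lantero and Seara [11] proved the planar red–blue analogue with the optimal factor $\sqrt2$, and Polyanskii [13, Open Problem 16] asks for a dimension-free version. We obtain it by balancing the center between the two colors.

**Notation.** Throughout, $X$ is a multiset of $n\ge2$ points in $\mathbb R^d$ with $d\ge2$. Different copies of a point count as different elements. We write $|pq|$ for Euclidean distance. Note that $\sin(\theta_d/2)=\sqrt{(d+1)/(2d)}$.

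A *fractional matching* assigns a number $x_{pq}\ge0$ to each unordered pair of distinct elements of $X$, such that every *surplus*
$$\omega_p(x):=1-\sum_{q\ne p}x_{pq}$$
is non-negative. It is *perfect* if all surpluses are zero. Its *support* consists of the pairs with $x_{pq}>0$.

## 2 Bounds on $\alpha^*_d$

We begin with two elementary facts. The first shows that allowing multisets does not change the problem.

**Observation 2.1.**

(i) If every even set of distinct points in $\mathbb R^d$ has an $\alpha$-wide perfect matching, then so does every even multiset.

(ii) If $pq$ is $\alpha$-wide at $o$, then $|pq|\ge\sin(\alpha/2)\,(|po|+|qo|)$.

*Proof.* For (ii), put $s:=|po|$ and $t:=|qo|$. By (1),
$$|pq|^2\ge s^2+t^2-2st\cos\alpha=(s+t)^2\sin^2\tfrac\alpha2+(s-t)^2\cos^2\tfrac\alpha2.$$

For (i), approximate the multiset by sets of distinct points. By (ii) the corresponding centers are bounded. Along a subsequence the matching is fixed and the centers converge, and (1) is preserved in the limit. ∎

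The upper bound comes from the regular simplex.

**Lemma 2.2.** *Let $v_0,\dots,v_d$ be the vertices of a regular simplex in $\mathbb R^d$. Suppose that a multigraph on these vertices, with loops allowed, is regular of positive degree and has all its edges $\alpha$-wide at a point $o$. Then $\alpha\le\theta_d$. In particular, $\alpha^*_d\le\theta_d$.*

*Proof.* Let the $v_i$ be unit vectors with sum zero, so that the edge length of the simplex is $2\sin(\theta_d/2)$. We have
$$\sum_i|v_io|\ \ge\ \sum_i\langle v_i-o,v_i\rangle\ =\ d+1.$$
If the degree is $k$, there are $k(d+1)/2$ edges. Summing Observation 2.1(ii) over them gives
$$k(d+1)\sin(\theta_d/2)\ \ge\ \sin(\alpha/2)\cdot k\sum_i|v_io|\ \ge\ k(d+1)\sin(\alpha/2).$$
Hence $\alpha\le\theta_d$. For the last claim, take two copies of each vertex. A perfect matching of these $2d+2$ points is a 2-regular multigraph on the $v_i$. ∎

We now turn to lower bounds. The angle $\theta_d$ enters through the following form of Jung's inequality [9].

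**Lemma 2.3.** *If the origin lies in the convex hull of a set of unit vectors in $\mathbb R^d$, then two of these vectors have inner product at most $-1/d$.*

*Proof.* By Carathéodory's theorem, $\sum_{i=1}^k\lambda_iu_i=0$ for some $2\le k\le d+1$ of the vectors and positive weights $\lambda_i$ of sum 1. Then $\Lambda:=\sum_i\lambda_i^2\ge1/(d+1)$. If all inner products exceeded $-1/d$, we would get
$$0=\Big|\sum_i\lambda_iu_i\Big|^2>\Lambda-\frac{1-\Lambda}{d}\ge0.\qquad∎$$

The next lemma takes the place of the three concurrent lines. Its proof uses Kakutani's theorem [10]: a set-valued map from a non-empty compact convex set to itself has a fixed point if its graph is closed and its values are non-empty and convex.

**Lemma 2.4.** *There are a point $o\in\operatorname{conv}(X)$ and a perfect fractional matching of $X$ such that every pair in its support is $\theta_d$-wide at $o$.*

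*Proof.* Fix $\varepsilon>0$. For $o\in\operatorname{conv}(X)$ and distinct elements $p,q\in X$, define
$$u_p(o):=\frac{p-o}{\max\{|po|,\varepsilon\}}$$
and
$$\varphi_{pq}(o):=\max\Big\{\varepsilon-\tfrac1d-\langle u_p(o),u_q(o)\rangle,\ \ 2\varepsilon-|po|,\ \ 2\varepsilon-|qo|\Big\}.$$
These functions are continuous in $o$.

Let $P$ be the polytope of fractional matchings. Let $P(o)$ be the face of $P$ on which $\sum\varphi_{pq}(o)\,x_{pq}$ is maximized. Every $x\in P(o)$ has the following two properties.

(P1) If $x_{pq}>0$, then $\varphi_{pq}(o)\ge0$. Otherwise we could improve $x$ by decreasing $x_{pq}$.

(P2) If $p$ and $q$ are distinct and both have positive surplus, then $\varphi_{pq}(o)\le0$. Otherwise we could improve $x$ by increasing $x_{pq}$.

> *Claim.* For some $o\in\operatorname{conv}(X)$ there is a perfect fractional matching that satisfies (P1).
>
> *Proof.* Define
> $$g(o,x):=\frac{o+\sum_p\omega_p(x)\,p}{1+\sum_p\omega_p(x)}\ \in\ \operatorname{conv}(X).$$
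> The map $(o,x)\mapsto\{g(o,x)\}\times P(o)$ on $\operatorname{conv}(X)\times P$ has non-empty convex values. Its graph is closed because $g$ and the $\varphi_{pq}$ are continuous. At a fixed point $(o,x)$ we have $x\in P(o)$ and
> $$\sum_p\omega_p(x)\,(p-o)=0.\tag{2}$$
> Let $S$ be the set of elements with positive surplus. If $S$ is empty, we are done.
>
> Suppose that $|S|\ge2$. By (P2), every $p\in S$ has $|po|\ge2\varepsilon$, so $u_p(o)$ is a unit vector. Again by (P2), any two of these vectors have inner product at least $-1/d+\varepsilon$. But (2) says that their convex hull contains the origin. This contradicts Lemma 2.3.
>
> It remains to treat $S=\{p\}$. Here (2) gives $o=p$, and so $\varphi_{pq}(o)>0$ for every other element $q$. As long as $p$ has positive surplus, the support contains a pair $qr$ that avoids $p$. Indeed, the other elements have zero surplus, so otherwise $\sum_qx_{pq}=n-1\ge1$.
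>
> Put $t:=\min\{x_{qr},\omega_p(x)/2\}$. Decrease $x_{qr}$ by $t$, and increase both $x_{pq}$ and $x_{pr}$ by $t$. This preserves (P1) and all surpluses except that of $p$. It either reduces the surplus of $p$ to zero or removes from the support a pair that avoids $p$. After finitely many steps the fractional matching is perfect. ◁

Let $(o_\varepsilon,x^\varepsilon)$ be given by the claim. Choose a sequence $\varepsilon\to0$ along which it converges, say to $(o,x)$. Then $x$ is a perfect fractional matching.

Consider a pair with $x_{pq}>0$. If $p=o$ or $q=o$, then the pair is $\theta_d$-wide at $o$. Otherwise, for all small $\varepsilon$ in the sequence, we have $x^\varepsilon_{pq}>0$ and $|po_\varepsilon|,|qo_\varepsilon|>2\varepsilon$. Property (P1) then says that
$$\cos\angle p\,o_\varepsilon\,q\le-1/d+\varepsilon.$$
Passing to the limit gives $\angle poq\ge\theta_d$. ∎

**Corollary 2.5.** *There are a point $o$ and a permutation $\pi$ of $X$ without fixed elements such that every pair $p\,\pi(p)$ is $\theta_d$-wide at $o$. Consequently, $X$ can be partitioned into pairs and odd cycles of length at least three, with all edges $\theta_d$-wide at $o$.*

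*Proof.* The fractional matching of Lemma 2.4 is a doubly stochastic matrix with zero diagonal. By the Birkhoff–von Neumann theorem (see [14]) its support contains a permutation. Split the even cycles of this permutation into pairs. ∎

**A tight bound in three dimensions.** An odd cycle with one vertex removed has a perfect matching. Two odd cycles can therefore be replaced by pairs as soon as one wide pair joins them. We show that in $\mathbb R^3$ such a pair always exists. The metric part of the argument is the following lemma.

**Lemma 2.6.** *Let $\ell>0$, and let $a,b_1,b_2$ and $a',b_1',b_2'$ be points with $|ab_i|\ge\ell$ and $|a'b_i'|\ge\ell$ for $i=1,2$. Suppose there are points $b$ on the segment $b_1b_2$ and $b'$ on the segment $b_1'b_2'$ such that $a-b$ and $a'-b'$ are non-zero and span the same line. Then some point of $\{a,b_1,b_2\}$ is at distance at least $\ell$ from some point of $\{a',b_1',b_2'\}$.*

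*Proof.* Write $a-b=he$ and $a'-b'=-ke$, where $e$ is a unit vector, $h>0$ and $k\ne0$. Put $t:=\langle a-a',e\rangle$.

Let $B\in\{b_1,b_2\}$ and $B'\in\{b_1',b_2'\}$ be independent random points with means $b$ and $b'$. Set $\sigma^2:=\mathbb E|Bb|^2$ and $\tau^2:=\mathbb E|B'b'|^2$. Then
$$h^2+\sigma^2=\mathbb E|aB|^2\ge\ell^2,\qquad k^2+\tau^2=\mathbb E|a'B'|^2\ge\ell^2.\tag{3}$$

Assume that all nine distances between the two triples are smaller than $\ell$. The components in direction $e$ of the vectors $a-a'$, $a'-b$, $b'-a$ and $b'-b$ are $t$, $h-t$, $k-t$ and $h+k-t$, respectively. Hence $|t|<\ell$, and
$$\sigma^2+(h-t)^2\le\mathbb E|a'B|^2<\ell^2,\tag{4}$$
$$\tau^2+(k-t)^2\le\mathbb E|aB'|^2<\ell^2,\tag{5}$$
$$\sigma^2+\tau^2+(h+k-t)^2\le\mathbb E|BB'|^2<\ell^2.\tag{6}$$
By (3) and (4) we have $|h-t|<h$, so $t>0$. By (3) and (5) we have $|k-t|<|k|$, so $k>0$.

We now show that the left-hand side of (6) is at least $\ell^2$, which is a contradiction. There are three cases.

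- If $h\ge\ell$, then $h+k-t>k$, and the left-hand side exceeds $\tau^2+k^2\ge\ell^2$. The case $k\ge\ell$ is symmetric.
- If $h+k\le\ell$, then (3) gives $\sigma^2+\tau^2\ge2\ell^2-h^2-k^2\ge\ell^2$.
- Otherwise $h,k<\ell<h+k$. Then $h+k-t>h+k-\ell>0$, and by (3) the left-hand side is at least
$$2\ell^2-h^2-k^2+(h+k-\ell)^2=\ell^2+2(\ell-h)(\ell-k)>\ell^2.\qquad∎$$

It remains to find two such triples. We do this by following a direction around each cycle. We use the standard fact that any two non-contractible loops in the real projective plane intersect, since their intersection number modulo 2 is 1.

**Lemma 2.7.** *Let $C$ and $C'$ be odd cycles on points of $\mathbb R^3$ whose edges are $\alpha$-wide at $o$. Then some vertex of $C$ and some vertex of $C'$ form a pair that is $\alpha$-wide at $o$.*

*Proof.* A vertex located at $o$ forms a wide pair with every point, so assume there is no such vertex. Take $o$ as the origin and replace each vertex by the unit vector in its direction. A pair is now $\alpha$-wide if and only if its length is at least $\ell:=2\sin(\alpha/2)$.

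Let $a_1,\dots,a_m$ be the vertices of $C$ in cyclic order, with indices taken modulo $m$. For $1\le i\le m$, let $\gamma_i$ be the path traced by the vector
$$(-1)^i(a_i-b)$$
as $b$ moves along the segment from $a_{i-1}$ to $a_{i+1}$. Since $a_{i-1}$ and $a_{i+1}$ are unit vectors different from $a_i$, we have $\langle a_i-b,a_i\rangle>0$. Thus $\gamma_i$ avoids the origin.

For $i<m$, the path $\gamma_i$ ends at
$$(-1)^i(a_i-a_{i+1})=(-1)^{i+1}(a_{i+1}-a_i),$$
which is where $\gamma_{i+1}$ starts. The concatenation of $\gamma_1,\dots,\gamma_m$ starts at $a_m-a_1$. Because $m$ is odd, it ends at $-(a_m-a_1)$. The lines spanned by its vectors therefore form a non-contractible loop in the projective plane.

The same construction for $C'$ gives a second non-contractible loop, and the two loops meet. At a common point we obtain a vertex $a$ of $C$ with neighbors $b_1,b_2$, and a vertex $a'$ of $C'$ with neighbors $b_1',b_2'$, that satisfy the hypothesis of Lemma 2.6. That lemma yields the desired pair. ∎

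We can now state the main result.

**Theorem 2.8.**

(i) *We have $\alpha^*_3=\arccos(-1/3)$. Every even multiset $X$ in $\mathbb R^3$ has a perfect matching and a point $o$ such that each matched pair $pq$ satisfies $\angle poq\ge\arccos(-1/3)$ or $o\in\{p,q\}$.*

(ii) *For every $d\ge2$, every multiset of at least two points in $\mathbb R^d$ can be partitioned into pairs and odd cycles whose edges are $\theta_d$-wide at a common point. If all multiplicities are even, there is a $\theta_d$-wide perfect matching. In neither statement can $\theta_d$ be increased.*

(iii) *For every $d\ge2$ and $0<\varepsilon<\theta_d$, every finite multiset in $\mathbb R^d$ has a $(\theta_d-\varepsilon)$-wide matching that misses at most $(1+\pi/\varepsilon)^d$ points.*

*Proof.* (i) The upper bound is Lemma 2.2. For the lower bound, take the point $o$ and the partition from Corollary 2.5. Since $n$ is even, so is the number of odd cycles. Group these cycles into twos arbitrarily.

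By Lemma 2.7, the two cycles in each group are joined by a pair that is $\theta_3$-wide at $o$. Put this pair into the matching. What remains of each of the two cycles is a path with an even number of vertices, and we match it along its edges. Together with the pairs of the partition, this gives the required perfect matching.

(ii) The first statement is Corollary 2.5. For the second, write $X$ as the union of two copies $Y$ and $Y'$ of one multiset. The case $|Y|=1$ is trivial. Otherwise apply Corollary 2.5 to $Y$, and match each $p\in Y$ to the copy of $\pi(p)$ in $Y'$.

Optimality follows from Lemma 2.2. For the first statement, note that a partition of the vertices of the simplex into pairs and cycles becomes a 2-regular multigraph when each pair is taken twice.

(iii) Start with the partition from Corollary 2.5. We call two odd cycles *close* if one of them has a vertex at $o$, or if they have vertices $a$ and $a'$, one in each, with $\angle aoa'\le\varepsilon$.

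Two close cycles are joined by a pair that is $(\theta_d-\varepsilon)$-wide at $o$. This is clear if a vertex lies at $o$. Otherwise take $a'$ together with a neighbor of $a$, and use the triangle inequality for angles. As in (i), we can then replace both cycles by pairs. Repeat this until no two cycles are close.

Now discard one vertex from each remaining cycle and match the rest along the cycle. If at least two cycles remain, the directions of the discarded vertices from $o$ make pairwise angles larger than $\varepsilon$. As unit vectors they are more than $2\varepsilon/\pi$ apart. The balls of radius $\varepsilon/\pi$ around them are disjoint and lie in a ball of radius $1+\varepsilon/\pi$, so there are at most $(1+\pi/\varepsilon)^d$ of them. ∎

## 3 Red and blue points

For red–blue matchings the optimal lens angle is $\pi/2$ in every dimension $d\ge2$ [12]. The colorful Fingerhut problem concerns the larger ellipsoids given by Observation 2.1(ii), but it prescribes the matching to be a longest one. Here a balanced center can be found by convex minimization.

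**Theorem 3.1.** *Let $\{r_1b_1,\dots,r_nb_n\}$ be a red–blue perfect matching of maximum total length in a Euclidean space of any dimension. Then there is a point $o$ such that*
$$|r_io|+|b_io|\le\sqrt2\,|r_ib_i|\qquad\text{for all }i.$$
*The factor $\sqrt2$ cannot be decreased.*

*Proof.* We may work in the affine hull of the points. By duality for the assignment problem (see [14]), there are real numbers $\rho_i$ and $\sigma_j$ with $\rho_i+\sigma_j\ge|r_ib_j|$ for all $i,j$, and with equality when $i=j$. Define
$$f(z):=\max_i\big(|r_iz|-\sqrt2\,\rho_i\big),\qquad g(z):=\max_j\big(|b_jz|-\sqrt2\,\sigma_j\big).$$
The convex function $f+g$ tends to infinity with $|z|$, so it has a minimizer $o$. Call a red or blue point *active* if it attains the maximum in $f(o)$ or $g(o)$, respectively.

> *Claim.* Some active red point $r_i$ and some active blue point $b_j$ form a pair that is $\frac\pi2$-wide at $o$.
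>
> *Proof.* This is clear if an active point lies at $o$, so assume otherwise. By minimality there is a vector $w$ such that $w$ is a subgradient of $f$ at $o$ and $-w$ is a subgradient of $g$ at $o$.
>
> The subgradients of a finite maximum of convex functions are the convex combinations of subgradients of the active functions. So $w$ is a convex combination of the vectors $(o-r_i)/|r_io|$ for active $r_i$. Likewise $-w$ is a convex combination of the vectors $(o-b_j)/|b_jo|$ for active $b_j$. Since $\langle w,-w\rangle\le0$, one of the first vectors has a non-positive inner product with one of the second. ◁

For this pair, Observation 2.1(ii) gives
$$f(o)+g(o)=|r_io|+|b_jo|-\sqrt2\,(\rho_i+\sigma_j)\le\sqrt2\,\big(|r_ib_j|-\rho_i-\sigma_j\big)\le0.$$
Hence, for every $k$,
$$|r_ko|+|b_ko|\le f(o)+g(o)+\sqrt2\,(\rho_k+\sigma_k)\le\sqrt2\,|r_kb_k|.$$

For tightness, color the vertices of a unit square alternately, as in [11]. Both red–blue matchings have length 2, while the distances from any point to the four vertices sum to at least $2\sqrt2$. ∎

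## 4 Concluding Remarks

We determined the optimal angle for perfect matchings in $\mathbb R^3$, and the optimal angle for partitions into pairs and odd cycles in every dimension. For $d\ge4$ we did not determine $\alpha^*_d$. It lies between $\pi/2$ and $\theta_d$, and Theorem 2.8(ii) and (iii) suggest that it equals $\theta_d$.

Lemma 2.7 is the only step of the proof that depends on the dimension, and it fails in $\mathbb R^4$. Two equilateral triangles centered at $o$ in orthogonal planes have $\theta_4$-wide edges, but every pair joining them is seen at a right angle. A proof for $d\ge4$ would have to move the center further in such a situation.

Our center in Section 2 comes from a fixed-point theorem. In the plane, three concurrent balanced lines can be computed in $O(n\log n)$ time [1]. It would be interesting to find a comparably fast algorithm for the matching of Theorem 2.8(i).

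## References

[1] B. Aronov, M. de Berg, J. Gudmundsson, and M. Horton. On β-plurality points in spatial voting games. In *Proc. 36th Symposium on Computational Geometry*, 2020. arXiv:2003.07513.

[2] P. Barabanshchikova and A. Polyanskii. Intersecting ellipses induced by a max-sum matching. arXiv:2212.14200.

[3] S. Bereg, O. Chacón-Rivera, D. Flores-Peñaloza, C. Huemer, P. Pérez-Lantero, and C. Seara. On maximum-sum matchings of points. *Journal of Global Optimization* 85:111–128, 2023.

[4] V. L. Dol'nikov. Some properties of graphs of diameters. *Discrete & Computational Geometry* 24, 2000.

[5] A. Dumitrescu, J. Pach, and G. Tóth. Drawing Hamiltonian cycles with no large angles. *Electronic Journal of Combinatorics* 19(2), 2012.

[6] A. Fingerhut. A conjecture about 6 points in the Euclidean plane. Posting to sci.math, 1995. Archived in D. Eppstein's *Geometry Junkyard*.

[7] S. P. Fekete and H. Meijer. On minimum stars and maximum matchings. *Discrete & Computational Geometry* 23, 2000.

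[8] C. Huemer, P. Pérez-Lantero, C. Seara, and R. I. Silveira. Matching points with disks with a common intersection. *Discrete Mathematics* 342, 2019.

[9] H. Jung. Über die kleinste Kugel, die eine räumliche Figur einschliesst. *Journal für die reine und angewandte Mathematik* 123, 1901.

[10] S. Kakutani. A generalization of Brouwer's fixed point theorem. *Duke Mathematical Journal* 8, 1941.

[11] P. Pérez-Lantero and C. Seara. Center of maximum-sum matchings of bichromatic points. arXiv:2301.06649.

[12] O. Pirahmad, A. Polyanskii, and A. Vasilevskii. Intersecting diametral balls induced by a geometric graph. *Discrete & Computational Geometry*, 2024. arXiv:2108.09795.

[13] A. Polyanskii. No-dimensional Tverberg-type problems. arXiv:2506.13451.

[14] A. Schrijver. *Combinatorial Optimization: Polyhedra and Efficiency*. Springer, 2003.

[15] P. Soberón and Y. Tang. Tverberg's theorem, disks, and Hamiltonian cycles. *Annals of Combinatorics* 25, 2021.
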